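\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Hidden symmetry of extended Linial arrangements]
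{Hidden symmetry, rooks, and extended Linial arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
No nontrivial permutation of the coordinates preserves an extended Linial
arrangement. We show that its regions nevertheless carry a canonical graded
representation of the symmetric group. Each region has a distinguished center,
and we prove that the leading forms of the polynomials vanishing at all centers
form a symmetric ideal, for which we give explicit generators. The Hilbert
series of the quotient is a $q$-analog of the number of regions, expressed
through rook placements. We compute the character of the quotient, and thereby
lift the functional equation of Postnikov--Stanley to symmetric functions.
Finally, we show that their ``Riemann hypothesis'' is the identity case of a
statement that holds for every conjugacy class.
\end{abstract}

\maketitle

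\section{Introduction}
For positive integers $n$ and $a$, the \emph{extended Linial arrangement}
$\cL_{n-1,a}$ consists of the hyperplanes
\[
x_i-x_j=-a+2,\,-a+3,\ldots,a,\qquad 1\le i<j\le n,
\]
which we regard as lying in $\RR^n$. The case $a=1$ is the Linial arrangement.
Postnikov--Stanley \cite{PS} showed that the exponential generating function for
the number of regions satisfies
\begin{equation}\label{eq:PS}
f^2=e^{x(f^{a-1}+f^a)},
\end{equation}
and that the nontrivial zeros of the characteristic polynomial lie on a vertical
line; see also \cite{Ath99,Pos}. Tewari \cite{Tew} counted the regions by rook
placements on skew boards and by labeled trees, and asked for $q$-analogs.
Bernardi \cite{Ber} gave bijections between regions and trees.

This article finds an algebraic structure underneath these enumerations. It is
unexpected, because the definition of $\cL_{n-1,a}$ depends on the order of the
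indices. Every region contains exactly one point that maximizes
\[
e^{-(x_1^2+\cdots+x_n^2)/2}\prod_{i<j}\ \prod_{k=-a+2}^{a}|x_i-x_j-k|
\]
on that region. We call it the \emph{center} of the region. Let $Z_{n,a}$ be the
set of centers, and let $\cI(Z_{n,a})$ be its vanishing ideal in
$S=\CC[x_1,\ldots,x_n]$. For an ideal $J$, let $\gr J$ be the ideal spanned by
the top-degree forms of its elements. The ring
\[
R_{n,a}=S/\gr\cI(Z_{n,a})
\]
is the space of functions on the regions, graded by the degree needed to
interpolate a function at the centers. Our first result is that the asymmetry of
the arrangement disappears from this ring.

\begin{theorem}\label{thm:ideal}
Let $n\ge2$ and $P(t)=(t-x_1)\cdots(t-x_n)$. The ideal $\gr\cI(Z_{n,a})$ is
generated by $x_1+\cdots+x_n$ and the polynomials
\[
f_{ij}=\sum_{k=1}^n x_k\int_0^{x_k}\frac{P(t)^a}{(t-x_i)(t-x_j)}\,dt,
\qquad 1\le i<j\le n.
\]
In particular, permuting the variables makes $R_{n,a}$ a graded $\Sn_n$-module
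whose dimension is the number of regions of $\cL_{n-1,a}$.
\end{theorem}

The Hilbert series of $R_{n,a}$ is a positive sum over rook placements on a
staircase (Theorem~\ref{thm:hilb}). Our second main result determines the
character. Write $\ch$ for the Frobenius characteristic, a symmetric function in
$z_1,z_2,\ldots$. For a partition $\mu=(\mu_1,\ldots,\mu_\ell)$ of $n$, set
\[
T_\mu(y)=\frac1{2^\ell}\sum_{J\subseteq[\ell]}\
\prod_{i\notin J}(-1)^{\mu_i-1}\,\Big(y+\sum_{i\in J}\mu_i\Big)^{\ell-1}.
\]

\begin{theorem}\label{thm:char}
A permutation of cycle type $\mu$ has trace $T_\mu((a-1)n+1)$ on $R_{n,a}$.
Equivalently, $f=1+\sum_{n\ge1}\ch R_{n,a}$ satisfies
\begin{equation}\label{eq:FE}
f^2=\prod_{i\ge1}\frac{1+f^{a-1}z_i}{1-f^{a}z_i}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:RH}
If every part of $\mu$ is even, then $T_\mu=0$. Otherwise, every zero of $T_\mu$
has real part $-n/2$.
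\end{corollary}

Taking dimensions in \eqref{eq:FE} recovers \eqref{eq:PS}. The polynomial
$(-1)^{n}\,y\,T_{(1^n)}(y)$ is the characteristic polynomial of the Linial
arrangement evaluated at $-y$. So the case $\mu=(1^n)$ of
Corollary~\ref{cor:RH} is the Riemann hypothesis of \cite{PS} for this family.
Theorem~\ref{thm:char} also shows that the solution of \eqref{eq:FE} is Schur
positive.

The closest earlier work is that of Gessel--Griffin--Tewari \cite{GGT}. They
proved that the generating function of local binary search trees with repeated
labels is Schur positive, which yields a representation of the same dimension as
$R_{n,1}$. That representation is defined through trees rather than hyperplanes,
and it differs from ours: for $n=3$ it contains the trivial representation five
times, while $R_{3,1}$ contains it twice. One may view $R_{n,a}$ as a Linial
counterpart of the graded parking spaces of \cite{ARR,Hai}, whose dimension
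counts the regions of the Shi arrangement. Those rings are complete
intersections, and ours in general are not. To my knowledge, neither the
symmetry in Theorem~\ref{thm:ideal} nor the character has appeared before.

Several known ideas enter the proofs. Passing from a finite set to its graded
ring is the method of orbit harmonics \cite{GP}. Critical points of products of
linear forms were studied by Varchenko \cite{Var}. Ideals obtained by applying
logarithmic derivations to a fixed function go back to Solomon--Terao
\cite{ST,AMMN}. We construct such derivations by the discrete integrals that
Suyama--Yoshinaga \cite{SY} used for the Shi and Catalan arrangements. The
derivation module of $\cL_{n-1,a}$ for $a\ge2$ was recently studied by
Abe--Faenzi \cite{AF}; we do not use their results.

In Section~\ref{sec:arr} we collect what we need about arrangements. In
Section~\ref{sec:rooks} we attach ideals to rook placements and bound their
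codimensions from above. In Section~\ref{sec:centers} the centers supply the
matching lower bound, which gives Theorem~\ref{thm:ideal} and the Hilbert
series. We compute the character in Section~\ref{sec:char}, and close with open
questions in Section~\ref{sec:final}. Since $R_{1,a}=\CC$, we assume that
$n\ge2$ throughout.

\section{Hyperplane arrangements}\label{sec:arr}
Let $\cA$ be an arrangement in $\RR^n$, with characteristic polynomial
$\chi_\cA$ and with $r(\cA)$ regions. We use two standard facts. The first is
Zaslavsky's formula $r(\cA)=(-1)^n\chi_\cA(-1)$ \cite{Zas}. The second is that,
if $\cA$ is defined over $\ZZ$ and $M$ is a large prime, then $\chi_\cA(M)$
counts the points of $(\ZZ/M)^n$ on none of the hyperplanes \cite{Ath96}.

Let $d_{ij}$, for $i\ne j$ in $[n]$, be nonnegative integers such that
\begin{equation}\label{eq:tri}
d_{ij}+d_{ji}\ge1,\qquad d_{ik}\le d_{ij}+d_{jk}\qquad(i,j,k\text{ distinct}).
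\end{equation}
Let $\cA(d)$ consist of the hyperplanes $x_i-x_j=k$ with $k\in\ZZ$ and
$-d_{ji}<k<d_{ij}$. For a cyclic order $\gamma=(i_1,\ldots,i_n)$ of $[n]$, put
$d(\gamma)=d_{i_1i_2}+\cdots+d_{i_ni_1}$. The next count follows the method of
Athanasiadis \cite{Ath96,Ath99}.

\begin{lemma}\label{lem:cyclic}
With sums over all cyclic orders of $[n]$, we have
\[
\chi_{\cA(d)}(t)=t\sum_\gamma\binom{t-d(\gamma)+n-1}{n-1},\qquad
r(\cA(d))=\sum_\gamma\binom{d(\gamma)}{n-1}.
\]
\end{lemma}

\begin{proof}
Consider a point of $(\ZZ/M)^n$ on no hyperplane, and place each $i$ at position
$x_i$ on a circle. If $x_i=x_j$, then exactly one of $d_{ij},d_{ji}$ is zero, and
we put $i$ after $j$ when $d_{ij}=0$. By \eqref{eq:tri} this orders tied indices
linearly. We obtain a cyclic order in which the gap from $j$ to its successor
$i$ is at least $d_{ij}$. Conversely, by \eqref{eq:tri}, these conditions on
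consecutive gaps imply that the point is on no hyperplane. There are $M$ choices
for $x_1$, and the binomial coefficient counts the gap vectors with sum $M$. The
second formula follows by setting $t=-1$.
\end{proof}

Choose an affine equation $\alpha_H$ for each $H\in\cA$. Let $D(\cA)$ be the
$S$-module of derivations $\theta=\sum\theta_i\partial_i$ such that $\alpha_H$
divides $\theta(\alpha_H)$ for all $H$. Given weights
$\kappa=(\kappa_H)_{H\in\cA}$, set
\[
\Phi_\kappa=-\tfrac12\sum_i x_i^2+\sum_H\kappa_H\log|\alpha_H|,\qquad
\theta(\Phi_\kappa)=-\sum_i x_i\theta_i
+\sum_H\kappa_H\frac{\theta(\alpha_H)}{\alpha_H}.
\]
The polynomials $\theta(\Phi_\kappa)$ with $\theta\in D(\cA)$ form an ideal
$J_\kappa$ of $S$.

Suppose that all weights are positive. On each region, $\Phi_\kappa$ is strictly
concave and tends to $-\infty$ at the boundary and at infinity. Hence it has
exactly one critical point there. The set $Z_\kappa$ of these points satisfies
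\begin{equation}\label{eq:lower}
|Z_\kappa|=r(\cA),\qquad J_\kappa\subseteq\cI(Z_\kappa).
\end{equation}
When all weights equal $1$, these points are the centers.

\section{Rook placements and ideals}\label{sec:rooks}
The \emph{staircase} is the board $B_n=\{(i,j):1\le i<j\le n\}$, where $(i,j)$
lies in row $i$ and column $j$. Let $\pi$ be a nonattacking rook placement on
$B_n$. Joining $i$ to $j$ for each rook $(i,j)$ divides $[n]$ into
$b=n-|\pi|$ increasing paths, which we call \emph{blocks}. A block $s$ has a size
$|s|$, a first element $f_s$ and a last element $l_s$. An index in $[n]$ is a
\emph{free row} if it is some $l_s$, and a \emph{free column} if it is some
$f_s$. Let $h(v)$ be the number of blocks $s$ with $f_s<f_v<l_s$.

A \emph{state} is a pair $(\pi,E)$, where $E\subseteq B_n$ lies in the free rows
and columns and has the following property: if $(i,j)\in E$, and $i'\le i$ is a
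free row and $j'\ge j$ is a free column, then $(i',j')\in E$. For a free row $i$
and a free column $j$, define
\[
\eps(i,j)=\begin{cases}
1&\text{if }(i,j)\in E,\\
0&\text{if }i<j\text{ and }(i,j)\notin E,\\
-1&\text{if }i\ge j.
\end{cases}
\]
This function is weakly decreasing in $i$ and weakly increasing in $j$.

A cell $e=(i,j)\in E$ is a \emph{corner} if no other $(i',j')\in E$ has
$i'\ge i$ and $j'\le j$. A corner yields two new states. The \emph{deletion} is
$(\pi,E\setminus e)$. The \emph{contraction} is $(\pi\cup e,E/e)$, where $E/e$
is obtained from $E$ by removing row $i$ and column $j$. Contraction merges the
block $u$ with $l_u=i$ and the block $v$ with $f_v=j$.

\subsection{A count}
Summing over the cyclic orders $(s_1,\ldots,s_b)$ of the blocks, with
$s_{b+1}=s_1$, define
\[
N(\pi,E)=\sum\binom{an+\sum_k\eps(l_{s_k},f_{s_{k+1}})}{b-1}.
\]

\begin{lemma}\label{lem:N}
For a corner $e$ we have $N(\pi,E)=N(\pi,E\setminus e)+N(\pi\cup e,E/e)$.
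Moreover,
\[
N(\pi,\emptyset)=\prod_{v\not\ni1}\big(an-b+1-h(v)\big).
\]
\end{lemma}

\begin{proof}
The first identity is Pascal's rule, applied to the cyclic orders in which $v$
immediately follows $u$.

Call a step $(s,s')$ of a cyclic order a descent if $l_s\ge f_{s'}$. We show by
induction on $b$ that, for every $m$,
\[
\sum\binom{m-\des}{b-1}=\prod_{v\not\ni1}\big(m-b+1-h(v)\big).
\]
This is clear for $b=1$. Otherwise let $v$ have the largest first element, and
insert $v$ into a cyclic order of the other blocks that has $d$ descents. The
step leaving $v$ is always a descent. The step from $s$ to $v$ is a descent for
exactly $h(v)$ blocks $s$, and each of these already began a descent. Thus
$d-h(v)$ of the $b-1$ insertions keep the number of descents, and the others
raise it by one. Their total contribution is
\begin{multline*}
(d-h(v))\binom{m-d}{b-1}+(b-1-d+h(v))\binom{m-d-1}{b-1}\\
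=\big(m-b+1-h(v)\big)\binom{m-1-d}{b-2}.
\end{multline*}
The induction hypothesis for $(m-1,b-1)$ finishes the proof.
\end{proof}

\subsection{The ideal of a state}
Let $S_\pi$ be the polynomial ring with one variable $x_s$ for each block. Choose
integers $\alpha_i$ for the free rows and $\beta_j$ for the free columns such
that
\begin{equation}\label{eq:adm}
\alpha_i+\beta_j\ge\eps(i,j)\qquad\text{for all }i,j.
\end{equation}
We then call
\[
g(t)=\prod_s(t-x_s)^{n_s},\qquad n_s=a|s|-1+\alpha_{l_s}+\beta_{f_s},
\]
an \emph{admissible function}. Note that $n_s\ge a|s|-2$. So $n_s$ can be
negative only if $a=|s|=1$, and then $n_s=-1$. This happens for at most one
block, since singletons $i\neq j$ satisfy $\eps(i,j)+\eps(j,i)\ge-1$. Define
\[
\Lambda(g)=\begin{cases}
\displaystyle\sum_s|s|\,x_s\int_0^{x_s}g(t)\,dt&\text{if }g\in S_\pi[t],\\[10pt]
x_{o}\Res_{t=x_o}g(t)&\text{if }n_o=-1\text{ for a block }o.
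\end{cases}
\]
We use the first formula for arbitrary $g\in S_\pi[t]$ as well. For admissible
$g$, the polynomial $\Lambda(g)$ is homogeneous of degree $2+\sum n_s$. Let
$I(\pi,E)$ be the ideal generated by $L=\sum_s|s|x_s$ and by $\Lambda(g)$ for all
admissible $g$. Put $R(\pi,E)=S_\pi/I(\pi,E)$.

\begin{lemma}\label{lem:delcon}
Let $e=(i,j)$ be a corner, joining the blocks $u$ and $v$.
\begin{enumerate}
\item We have $(x_u-x_v)\,I(\pi,E\setminus e)\subseteq I(\pi,E)$.
\item The image of $I(\pi,E)$ under $x_u,x_v\mapsto x_{u\cup v}$ contains
$I(\pi\cup e,E/e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be admissible for the deletion. Raising $\alpha_i$ or $\beta_j$ by one
shows that $(t-x_u)g$ and $(t-x_v)g$ are admissible for $(\pi,E)$. If $g$ has no
pole at $x_u$ or $x_v$, then
\[
(x_u-x_v)\Lambda(g)=\Lambda((t-x_v)g)-\Lambda((t-x_u)g).
\]
If $g$ has a pole at $x_u$, the left side equals the first term on the right. If
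it has a pole at $x_v$, the left side equals the second term, with its sign.
This proves (1).

For (2), let $\tilde\eps$ agree with $\eps$, except that $\tilde\eps(k,k)=0$. We
claim that
\begin{equation}\label{eq:monge}
\tilde\eps(i,l)+\tilde\eps(k,j)\le1+\eps(k,l)
\end{equation}
for all free rows $k\ne i$ and free columns $l\ne j$. This is a Monge inequality
in the sense of Hoffman \cite{Hof}. It is clear if neither term on the left
equals $1$. If $\tilde\eps(i,l)=1$, then $l>j$ because $e$ is a corner, and so
$\tilde\eps(k,j)\le\eps(k,l)$. If $\tilde\eps(k,j)=1$, then $k<i$, and so
$\tilde\eps(i,l)\le\eps(k,l)$. The claim follows.

Now let $(\alpha,\beta)$ satisfy \eqref{eq:adm} for the contraction, and extend
it by
\[
\alpha_i=\max_{l\ne j}\big(\tilde\eps(i,l)-\beta_l\big),\qquad
\beta_j=1-\alpha_i.
\]
By \eqref{eq:monge}, we have $\alpha_k+\beta_j\ge\tilde\eps(k,j)$ for all
$k\ne i$. Hence the extension satisfies \eqref{eq:adm} for $(\pi,E)$. The use of
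$\tilde\eps$ ensures that $n_u,n_v\ge0$, and $\alpha_i+\beta_j=1$ gives
$n_u+n_v=n_{u\cup v}$. The new generator therefore specializes to the given one.
The form $L$ specializes correctly too.
\end{proof}

We write $[m]_q=1+q+\cdots+q^{m-1}$.

\begin{lemma}\label{lem:base}
The ring $R(\pi,\emptyset)$ is a quotient of a graded ring with Hilbert series
$\prod_{v\not\ni1}[an-b+1-h(v)]_q$.
\end{lemma}

\begin{proof}
Let $G=\prod_s(t-x_s)^{a|s|-1}$, which has degree $\nu=an-b$. For a block $v$,
set
\[
Y_v=\{s:f_s\le f_v\le l_s\},\qquad g_v=G\Big/\prod_{s\in Y_v}(t-x_s).
\]
The function $g_v$ is admissible: take $\alpha_i=-1$ for $i\ge f_v$, take
$\beta_j=1$ for $j>f_v$, and let all other entries be $0$. Since
$|Y_v|=1+h(v)$, the degree of $\Lambda(g_v)$ is $\nu+1-h(v)$. Let $K$ be the ideal
generated by $L$ and the $b$ polynomials $\Lambda(g_v)$. We show that one
generator of degree $\nu+1$ is redundant, and that the origin is the only zero of
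$K$. Then $S_\pi/K$ is a complete intersection with the stated Hilbert series.

Call $v$ \emph{light} if $a|v|=1$, and \emph{heavy} otherwise. If $v$ is light,
then $\Lambda(g_v)$ divides $x_vG(x_v)$. If all blocks are light, then
$K=(x_1,\ldots,x_n)$ and we are done. So assume that $\nu>0$.

For heavy $v$, every block of $Y_v$ is heavy. We claim that any proper fraction
in $t$ with denominator $\prod_{s\in Y_v}(t-x_s)$ is an $S_\pi$-combination of
the fractions $g_{v'}/G$ with $v'$ heavy. Divide the numerator by $t-x_v$. The
remainder gives a multiple of $g_v/G$. The quotient gives a proper fraction whose
denominator is indexed by $Y_v\setminus\{v\}$. If this set is nonempty, it lies
in $Y_{v'}$ for its member $v'$ with the largest first element. The claim follows
by induction on $f_v$. In particular,
\begin{equation}\label{eq:simple}
\Lambda\big(G/(t-x_s)\big)\in K\qquad\text{for every heavy block }s.
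\end{equation}

The claim also gives $G'=\sum_{v\text{ heavy}}c_vg_v$, with $c_v\in S_\pi$
homogeneous of degree $h(v)$. Comparing leading coefficients in $t$, we find that
$c_v$ is a nonzero constant for some $v$ with $h(v)=0$. On the other hand,
\[
\Lambda(G')=\sum_{o\text{ light}}x_oG(x_o)-G(0)L.
\]
Hence the generator $\Lambda(g_v)$ for this $v$ is redundant.

Finally, evaluate at a zero of $K$. Let $y_1,\ldots,y_m$ be the distinct values
of the heavy coordinates. Each light coordinate is $0$ or one of the $y_k$. Let
$m_k>0$ be the total size of the blocks with $x_s=y_k$. Let $\mathcal F$ be the
$(m+1)$-dimensional space spanned by $1$ and by antiderivatives of the
polynomials $G/(t-y_k)$. By \eqref{eq:simple} and $L=0$,
\[
\sum_k m_ky_kF(y_k)=0\qquad\text{for all }F\in\mathcal F.
\]
Suppose that $F\in\mathcal F$ vanishes at every $y_k$. Since $F'$ is divisible by
$G/\prod_k(t-y_k)$, the polynomial $F$ is divisible by $G$. As $\deg F\le\nu$, it
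is a scalar multiple of $G$. So evaluation at $y_1,\ldots,y_m$ maps $\mathcal F$
onto $\CC^m$. It follows that every $y_k$ is $0$, and the point is the origin.
\end{proof}

\begin{corollary}\label{cor:upper}
Every state satisfies $\dim R(\pi,E)\le N(\pi,E)$. If equality holds and $e$ is a
corner, then equality holds for the deletion and the contraction, and the
sequence
\[
0\to R(\pi,E\setminus e)\xrightarrow{\ x_u-x_v\ }R(\pi,E)\to
R(\pi\cup e,E/e)\to0
\]
is exact.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:delcon}, the first map is well defined, and its cokernel is a
quotient of $R(\pi\cup e,E/e)$. Both assertions follow from Lemmas~\ref{lem:N}
and \ref{lem:base} by induction on $|E|$.
\end{proof}

\subsection{The full staircase}
The conditions \eqref{eq:adm} depend on the order of $[n]$. For the state
$(\emptyset,B_n)$, the resulting ideal does not.

\begin{lemma}\label{lem:sym}
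The ideal $I(\emptyset,B_n)$ is generated by $L=x_1+\cdots+x_n$ and the
polynomials $f_{ij}$ of Theorem~\ref{thm:ideal}.
\end{lemma}

\begin{proof}
Let $I'$ be the ideal that these polynomials generate. Put $g_i=P^a/(t-x_i)$ and
$g_{ij}=g_i/(t-x_j)$. Each $g_{ij}$ is admissible: let $-\alpha_s$ be the number
of entries of $(i,j)$ that are at most $s$, and let $\beta_s-1$ be the number
that are less than $s$. Since $f_{ij}=\Lambda(g_{ij})$, we have
$I'\subseteq I(\emptyset,B_n)$.

Conversely, let $g$ be admissible. For $s_1<\cdots<s_m$, add the inequalities
\eqref{eq:adm} for $(s_1,s_2),\ldots,(s_{m-1},s_m),(s_m,s_1)$. This gives
$\sum_k(a-n_{s_k})\le2$. Hence $g$ is an $S[t]$-multiple of some $g_{ij}$ with
$i\le j$. If $a=1$ and $g$ is a polynomial, we may take $i<j$.

Let $\mathcal M=\{g\in S[t]:\Lambda(g)\in I'\}$. This $S$-module contains $g_{ij}$
for $i<j$. It also contains $F'$ whenever $P$ divides $F$, because then
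$\Lambda(F')=-F(0)L$. The identities
\[
g_i-g_j=(x_i-x_j)g_{ij},\qquad (P^a)'=a\sum_ig_i
\]
show that every $g_i$ lies in $\mathcal M$. Next, $(t^{k+1}P^a)'$ is
$(k+1+an)t^kP^a$ plus an $S$-combination of the $g_i$ and the $t^{k'}P^a$ with
$k'<k$. So $\mathcal M$ contains all multiples of $P^a$. Finally,
\[
g_j'=a\sum_{i\ne j}g_{ij}+(a-1)g_{jj}.
\]
For $a\ge2$ this gives $g_{jj}\in\mathcal M$. For $a=1$ it gives
$\Lambda(g_j')=x_jP'(x_j)-g_j(0)L\in I'$, so that
$\Lambda(g_{jj})=x_jP'(x_j)\in I'$.

By polynomial division, an $S[t]$-multiple of $g_{ij}$ is an $S$-combination of
$g_{ij}$, $g_j$ and multiples of $P^a$. Thus $\Lambda(g)\in I'$ if $g$ is a
polynomial. If $g$ has a pole at $x_j$, then $\Lambda(g)$ is a multiple of
$\Lambda(g_{jj})$.
\end{proof}

\section{Centers of regions}\label{sec:centers}
Fix a state $(\emptyset,E)$, and abbreviate $I(E)=I(\emptyset,E)$ and
$R(E)=R(\emptyset,E)$. The numbers $d_{ij}=a+\eps(i,j)$ satisfy \eqref{eq:tri}.
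Indeed, if $i>j$ then $\eps(i,k)\le\eps(j,k)$, and if $j>k$ then
$\eps(i,k)\le\eps(i,j)$. Otherwise $\eps(i,j)$ and $\eps(j,k)$ are both
nonnegative. Write $\cA_E=\cA(d)$. Then $\cA_{B_n}=\cL_{n-1,a}$, and
Lemma~\ref{lem:cyclic} says that
\begin{equation}\label{eq:regions}
r(\cA_E)=N(\emptyset,E).
\end{equation}

\begin{lemma}\label{lem:lift}
For the arrangement $\cA_E$ and any weights $\kappa$, we have
$I(E)\subseteq\gr J_\kappa$. More precisely, for each defining generator of
$I(E)$ there is $\theta\in D(\cA_E)$, independent of $\kappa$, such that
$-\theta(\Phi_\kappa)$ is that generator plus terms of lower degree in $x$.
\end{lemma}

\begin{proof}
For $L$, take $\theta=\sum\partial_i$. Let $g$ be an admissible polynomial, given
by $(\alpha,\beta)$. Put
\[
\hat g(t)=\prod_{s=1}^n\ \prod_{k=-\alpha_s}^{a+\beta_s-2}(t-x_s-k),
\]
and define $\hat G\in S[t]$ by $\hat G(t+1)-\hat G(t)=\hat g(t)$ and
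$\hat G(0)=0$. The top-degree form of $\hat G$ is $\int_0^tg$. The value
$\hat G(x_s+k)$ is the same for all integers $k$ in the interval
$U_s=[-\alpha_s,\,a-1+\beta_s]$. Call this value $\theta_s$.

By \eqref{eq:adm}, every integer $k$ with $-d_{ji}<k<d_{ij}$ can be written as
$k_j-k_i$ with $k_i\in U_i$ and $k_j\in U_j$. On the hyperplane $x_i-x_j=k$ we
then have $x_i+k_i=x_j+k_j$, and hence $\theta_i=\theta_j$. So
$\theta=\sum\theta_s\partial_s$ lies in $D(\cA_E)$, and it has the required
property.

Suppose instead that $a=1$ and $n_o=-1$. For $s\ne o$, the number of hyperplanes
of $\cA_E$ parallel to $x_o=x_s$ is
\[
1+\eps(o,s)+\eps(s,o)\le1+n_o+n_s=n_s.
\]
Choose a monic polynomial of degree $n_s$ in $x_o-x_s$ that vanishes on all of
them. The product of these polynomials over $s$, times $\partial_o$, is the
required derivation.
\end{proof}

\begin{theorem}\label{thm:flat}
We have $\dim R(E)=r(\cA_E)$, and $\gr J_\kappa=I(E)$ for all $\kappa$. If the
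weights are positive, then $J_\kappa=\cI(Z_\kappa)$. The zeros of $J_\kappa$,
counted with multiplicity, depend continuously on $\kappa$.
\end{theorem}

\begin{proof}
For positive weights, \eqref{eq:lower}, Lemma~\ref{lem:lift},
Corollary~\ref{cor:upper} and \eqref{eq:regions} give
\[
r(\cA_E)=\dim S/\cI(Z_\kappa)\le\dim S/J_\kappa\le\dim R(E)\le r(\cA_E).
\]
So equality holds throughout.

Now treat the weights as indeterminates, and let $Q$ be the quotient of
$S[\kappa]$ by the ideal generated by all $\theta(\Phi_\kappa)$. By
Lemma~\ref{lem:lift} and induction on degree, a monomial basis of $R(E)$ spans
$Q$ over $\CC[\kappa]$. These monomials are linearly independent at every
positive value of $\kappa$. Hence they form a $\CC[\kappa]$-basis of $Q$.
Therefore $\dim S/J_\kappa=\dim R(E)$ for every $\kappa$, and
$\gr J_\kappa=I(E)$. The operators of multiplication by $x_1,\ldots,x_n$ are
commuting matrices that depend polynomially on $\kappa$. Their joint spectrum,
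with multiplicities, is therefore continuous.
\end{proof}

Theorem~\ref{thm:ideal} follows by taking $E=B_n$ with all weights equal to $1$,
and applying Lemma~\ref{lem:sym}.

To state the Hilbert series, let $\pi$ be a nonattacking rook placement on $B_n$.
Let $\inv(\pi)$ count the cells $(i,j)\in B_n$ such that $\pi$ has no rook
$(i,j')$ with $j'\le j$ and no rook $(i',j)$ with $i'\ge i$. This is the
statistic of Garsia--Remmel \cite{GR}. Let $h_\pi(j)$ count the rooks $(i,k)$
with $i<j<k$.

\begin{theorem}\label{thm:hilb}
We have
\[
\Hilb(R_{n,a};q)=\sum_\pi q^{\inv(\pi)}\prod_j
\big[(a-1)n+1+|\pi|-h_\pi(j)\big]_q,
\]
where $\pi$ runs over the nonattacking rook placements on $B_n$, and $j$ runs
over the columns in $\{2,\ldots,n\}$ that contain no rook.
\end{theorem}

\begin{proof}
Equality holds in Corollary~\ref{cor:upper} for $(\emptyset,B_n)$. Apply the
exact sequence repeatedly, always at a cell $(i,j)\in E$ with $j-i$ minimal. Each
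state $(\pi,\emptyset)$ is reached exactly once, after $\inv(\pi)$ deletions,
and each deletion raises degrees by one. Equality persists, so the quotient map
in Lemma~\ref{lem:base} is an isomorphism.
\end{proof}

\begin{example}\label{ex:small}
Let $n=3$ and $a=1$, and write $p_k=x_1^k+x_2^k+x_3^k$. Then
$f_{12}=\frac12p_3-x_3p_2$, and the ideal is $(p_1,\,p_3,\,x_1p_2,\,x_2p_2)$. The
graded Frobenius characteristic of $R_{3,1}$ is
\[
s_3+q\,s_{21}+q^2(s_3+s_{21})+q^3s_{111}.
\]
Its dimension is $7$, the number of regions cut out by three lines in general
position. For $n=4$ and $a=1$, Theorem~\ref{thm:hilb} gives
\[
1+3q+6q^2+10q^3+9q^4+6q^5+q^6,
\]
which refines the count of $36$ regions.
\end{example}

\section{The character}\label{sec:char}
The character is determined by the dimensions of the spaces of anti-invariants of
Young subgroups. Fix a composition $\lambda$ of $n$. Divide $[n]$ into
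consecutive intervals of lengths $\lambda_1,\lambda_2,\ldots$, and let $\col(i)$,
the \emph{color} of $i$, be the number of the interval containing $i$. Let $W$ be
the group of permutations that preserve colors. Put
\[
E_\lambda=\{(i,j):\col(i)<\col(j)\},\qquad \cB=\cA_{E_\lambda}.
\]
Let $\cC_\lambda=\cA(d)$ for $d_{ij}=a+\sgn(\col(j)-\col(i))$. These numbers
satisfy \eqref{eq:tri}, by the argument at the start of
Section~\ref{sec:centers}. The arrangement $\cC_\lambda$ is $W$-invariant. It is
obtained from $\cB$ by adding the hyperplanes $x_i-x_j=-(a-1)$, for $i<j$ of the
same color. These miss the open chamber
\[
C=\{x\in\RR^n:x_i>x_j\text{ whenever }i<j\text{ have the same color}\}.
\]
Hence exactly $r(\cC_\lambda)/|W|$ regions of $\cB$ meet $C$.

\begin{lemma}\label{lem:anti}
The ideal $I(E_\lambda)$ is $W$-stable, and the space of $W$-anti-invariants in
$R_{n,a}$ has the same dimension as $R(E_\lambda)^W$.
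\end{lemma}

\begin{proof}
Let $\Delta$ be the product of $x_i-x_j$ over the pairs $i<j$ of the same color.
Delete these cells from $B_n$ in increasing order of $j-i$. Each is a corner when
it is deleted. By Corollary~\ref{cor:upper}, multiplication by $\Delta$ embeds
$R(E_\lambda)$ in $R_{n,a}$. So $I(E_\lambda)=\{F:\Delta F\in I(B_n)\}$, and this
ideal is $W$-stable by Lemma~\ref{lem:sym}. Every anti-invariant of $R_{n,a}$
lifts to an anti-invariant polynomial, which is $\Delta$ times an invariant one.
\end{proof}

\begin{lemma}\label{lem:inv}
We have $\dim R(E_\lambda)^W=r(\cC_\lambda)/|W|$.
\end{lemma}

\begin{proof}
First let $a=1$. Then $\cB$ is $W$-invariant, and so is its set $Z$ of centers.
By Theorem~\ref{thm:flat}, $R(E_\lambda)$ is isomorphic as a $W$-module to the
space of functions on $Z$. The dimension of its invariants is the number of
orbits on $Z$, which is the number of centers in $\overline C$. If a center lies
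in $\overline C$, then its region meets $C$. Conversely, a region that meets a
mirror of $W$ is stable under the reflection, so its center lies on that mirror.
It follows that a region meeting $C$ has its center in $\overline C$. This
settles the case $a=1$.

Now let $c=a-1\ge1$. Give weight $0$ to the hyperplanes $x_i-x_j=c$, for $i<j$ of
the same color, and weight $1$ to all other hyperplanes of $\cB$. The resulting
function $\Phi$ is $W$-invariant. Let $J$ be the corresponding ideal. For a point
$\xi$, let $Q_\xi$ be the product of the $\alpha_H$ with $H\in\cB$ and
$\xi\notin H$.

\emph{The zeros of $J$.} By Theorem~\ref{thm:flat}, they are limits of points of
$Z_\kappa$ with $\kappa$ positive, so they are real. The derivation
$\theta=Q_\xi\sum(x_i-\xi_i)\partial_i$ lies in $D(\cB)$, and the value of
$\theta(\Phi)$ at $\xi$ is $Q_\xi(\xi)\sum_{H\ni\xi}\kappa_H$. Thus no zero of
$J$ lies on a hyperplane of weight $1$. In particular, none lies on a mirror of
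$W$. By continuity,
\begin{equation}\label{eq:chamber}
\sum_{\xi\in C}\dim(S/J)_\xi
=\#\{\text{regions of $\cB$ in }C\}=r(\cC_\lambda)/|W|.
\end{equation}

\emph{A deformed action.} For each adjacent transposition $s_i\in W$, define
\[
\sigma_iF=s_iF+c\,\frac{F-s_iF}{x_i-x_{i+1}}.
\]
These operators satisfy the Coxeter relations, since they come from the
polynomial representation of the graded affine Hecke algebra \cite{Lus}. They
define an action of $W$ on $S$ that agrees with the usual action in top degree.
The identity
\[
(x_i-x_{i+1})\,\sigma_iF=(x_i-x_{i+1}-c)\,s_iF+cF
\]
shows that the invariants of this action are the usual invariants $S^W$.

We claim that $\sigma_iJ\subseteq J$. The arrangement $s_i\cB$ contains every
hyperplane of $\cB$ other than $x_i-x_{i+1}=c$. So
$(x_i-x_{i+1}-c)\,s_i\theta\in D(\cB)$ for all $\theta\in D(\cB)$. Since $\Phi$ is
invariant, the right side of the identity above lies in $J$ whenever $F$ does.
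As $x_i-x_{i+1}$ is invertible modulo $J$, the claim follows. Because
$\gr J=I(E_\lambda)$, we conclude that
\begin{equation}\label{eq:hecke}
\dim R(E_\lambda)^W=\dim S^W/(J\cap S^W).
\end{equation}

\emph{Comparison.} Consider the map $S^W\to\prod_{\xi\in C}(S/J)_\xi$. It is
surjective by the Chinese remainder theorem and averaging, since points of $C$
have trivial stabilizers and lie in distinct orbits. Let $F$ be in its kernel.
Every zero of $J$ has the form $w\xi$ with $w\in W$ and $\xi\in C$. If
$H\in\cB$ contains $w\xi$, then $w^{-1}H$ is a hyperplane of $\cC_\lambda$ that
meets $C$, so $w^{-1}H\in\cB$. Hence $Q_{w\xi}\cdot w\theta\in D(\cB)$ for all
$\theta\in D(\cB)$. The localizations of $J$ therefore satisfy
$w(J_\xi)\subseteq J_{w\xi}$, and so $F=wF\in J_{w\xi}$. Thus the kernel is
$J\cap S^W$. The lemma follows from \eqref{eq:chamber} and \eqref{eq:hecke}.
\end{proof}

\begin{lemma}\label{lem:gf}
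Let $F=1+\cdots$ be the power series with $F^2=\prod_i(1+Fz_i)/(1-z_i)$, and let
$y=(a-1)n+1$. Then
\[
r(\cC_\lambda)/|W|=\tfrac1y\,[z^\lambda]F^y.
\]
\end{lemma}

\begin{proof}
Let $\chi_a$ be the characteristic polynomial of $\cC_\lambda$ for the parameter
$a$. We compute $\chi_1$ first. For a large prime $M$, the quotient
$\chi_1(M)/|W|$ counts the families $(X_k)_{k\in\ZZ/M}$ of sets of colors that use
color $i$ exactly $\lambda_i$ times and satisfy $\max X_k\le\min X_{k+1}$ whenever
both sets are nonempty.

A run of nonempty sets is a weakly increasing word cut into strictly increasing
pieces. A cut is forced between equal letters and is optional between distinct
ones. Let $u$ mark sites, and put
\[
\Pi=\prod_i\Big(1+\frac{(1+u)z_i}{1-uz_i}\Big)=\prod_i\frac{1+z_i}{1-uz_i}.
\]
An empty site followed by a possibly empty run has generating function
\[
V=u\Big(1+\frac{u(\Pi-1)}{1+u}\Big),\qquad\text{so that}\qquad
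1-V=\frac{1-u^2\Pi}{1+u}.
\]
For $M>n$ some site is empty. Cutting the circle before each empty site gives
\[
\chi_1(M)/|W|=[z^\lambda u^M]\,\frac{u\,\partial_uV}{1-V}.
\]
The series $V$ lies in $\mathbb{Q}[u][[z]]$ and equals $u$ at $z=0$. Hence
$1-V=(u_0-u)U$, where $u_0=1+\cdots$ is the solution of $u^2\Pi=1$, and
$U=1+\cdots$ lies in $\mathbb{Q}[u][[z]]$. Consequently
\[
\frac{u\,\partial_uV}{1-V}=\frac{u}{u_0-u}-\frac{u\,\partial_uU}{U}.
\]
The coefficient of $z^\lambda$ in the last term is a polynomial in $u$. So
$\chi_1(t)/|W|=[z^\lambda]u_0^{-t}$ for all large primes $t$, and hence as
polynomials in $t$.

By Lemma~\ref{lem:cyclic}, the polynomial $\chi_a(t)/t$ is obtained from
$\chi_1(t)/t$ by substituting $t-(a-1)n$ for $t$. Therefore
$r(\cC_\lambda)=(-1)^n\chi_1(-y)/y$. It remains to observe that $F(z)=u_0(-z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Let $\omega$ be the standard involution on symmetric functions, so that
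$\omega p_k=(-1)^{k-1}p_k$. The coefficient of $z^\lambda$ in
$\omega\ch R_{n,a}$ is the dimension of the space of $W$-anti-invariants. By
Lemmas~\ref{lem:anti}, \ref{lem:inv} and \ref{lem:gf}, $\ch R_{n,a}$ is the
component of degree $n$ of $(\omega F)^y/y$. The series $v=\log\omega F$
satisfies
\[
v=\sum_{k\ge1}\frac{p_k}{k}\psi_k(v),\qquad
\psi_k(v)=\frac{e^{kv}-(-1)^k}{2}.
\]
Recall Lagrange inversion: if $v=\Psi(v)$, then
\[
e^{yv}=1+\sum_{\ell\ge1}\frac1{\ell!}\,
\partial_v^{\ell-1}\big(ye^{yv}\Psi(v)^\ell\big)\Big|_{v=0}.
\]
The trace of a permutation of type $\mu$ is the coefficient of $p_\mu$ in
$\ch R_{n,a}$, multiplied by the order of its centralizer. It therefore equals
\[
\partial_v^{\ell-1}\Big(e^{yv}\prod_{i=1}^\ell\psi_{\mu_i}(v)\Big)\Big|_{v=0}
=T_\mu(y).
\]
Finally, the substitution $f=e^v$ turns \eqref{eq:FE} into
$v=\sum_k\frac{p_k}{k}e^{k(a-1)v}\psi_k(v)$. Applying Lagrange inversion to $e^v$
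produces the same expression, with $y=(a-1)n+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:RH}]
We use the argument of Postnikov--Stanley \cite{PS}. If $\tau g(y)=g(y+1)$, then
\[
T_\mu=\prod_{i=1}^\ell\frac{\tau^{\mu_i}-(-1)^{\mu_i}}{2}\ y^{\ell-1}.
\]
An odd part preserves the degree. An even part lowers it by one, and annihilates
constants. So $T_\mu=0$ exactly when all parts are even.

Suppose that $g$ is nonconstant and that all its zeros have real part $\rho$. If
$g(y+m)=\pm g(y)$ with $m>0$, then $|g(y+m)|=|g(y)|$. Comparing distances to the
zeros forces $\operatorname{Re}y=\rho-m/2$. Starting from $g=y^{\ell-1}$ and
applying this once for each part proves the corollary.
\end{proof}

\begin{example}
Setting all variables but one to zero in Lemma~\ref{lem:gf} gives $F=1/(1-z)$.
So the sign representation occurs in $R_{n,a}$ with the Fuss--Catalan
multiplicity $\frac1{(a-1)n+1}\binom{an}{n}$. The same specialization of
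\eqref{eq:FE} at $a=1$ shows that $g=f-1$ satisfies $g=z(1+g+g^2)$. Hence the
multiplicities of the trivial representation in $R_{1,1},R_{2,1},\ldots$ are the
Motzkin numbers $1,1,2,4,9,\ldots$. For $n=3$, both counts agree with
Example~\ref{ex:small}.
\end{example}

\section{Final remarks}\label{sec:final}
The following questions are not settled here.
\begin{enumerate}
\item We have computed the Hilbert series and the ungraded character of
$R_{n,a}$, but not its graded character. The latter is a Schur positive
$q$-analog of the solution of \eqref{eq:FE}. Does it satisfy a $q$-analog of that
equation, and is there a rule for its Schur coefficients in terms of trees?

\item The number of relatively bounded regions of $\cL_{n-1,a}$, which is
interpreted by rooks and trees in \cite{Tew}, equals $T_{(1^n)}((a-1)n-1)$. Are
the numbers $T_\mu((a-1)n-1)$ the character of a similar ring attached to those
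regions?

\item Inequality \eqref{eq:monge} uses the fact that $\eps$ takes only three
consecutive values. Our argument therefore does not cover the more asymmetric
truncated affine arrangements of \cite{PS}, and it says nothing about other root
systems. It would be interesting to know exactly which deformations of Weyl
arrangements have a hidden symmetry of this kind.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AF} T.~Abe and D.~Faenzi, \emph{On the projective dimension of some
deformations of Weyl arrangements}, arXiv:2601.10466.

\bibitem{AMMN} T.~Abe, T.~Maeno, S.~Murai and Y.~Numata, \emph{Solomon--Terao
algebra of hyperplane arrangements}, J. Math. Soc. Japan 71 (2019).

\bibitem{ARR} D.~Armstrong, V.~Reiner and B.~Rhoades, \emph{Parking spaces},
Adv. Math. 269 (2015).

\bibitem{Ath96} C.~A.~Athanasiadis, \emph{Characteristic polynomials of subspace
arrangements and finite fields}, Adv. Math. 122 (1996).

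\bibitem{Ath99} C.~A.~Athanasiadis, \emph{Extended Linial hyperplane
arrangements for root systems and a conjecture of Postnikov and Stanley},
J. Algebraic Combin. 10 (1999).

\bibitem{Ber} O.~Bernardi, \emph{Deformations of the braid arrangement and
trees}, Adv. Math. 335 (2018).

\bibitem{GP} A.~M.~Garsia and C.~Procesi, \emph{On certain graded $S_n$-modules
and the $q$-Kostka polynomials}, Adv. Math. 94 (1992).

\bibitem{GR} A.~M.~Garsia and J.~B.~Remmel, \emph{$Q$-counting rook
configurations and a formula of Frobenius}, J. Combin. Theory Ser. A 41 (1986).

\bibitem{GGT} I.~M.~Gessel, S.~T.~Griffin and V.~Tewari, \emph{Labeled binary
trees, subarrangements of the Catalan arrangements, and Schur positivity},
Adv. Math. 356 (2019).

\bibitem{Hai} M.~Haiman, \emph{Conjectures on the quotient ring by diagonal
invariants}, J. Algebraic Combin. 3 (1994).

\bibitem{Hof} A.~J.~Hoffman, \emph{On simple linear programming problems},
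Proc. Sympos. Pure Math. 7 (1963).

\bibitem{Lus} G.~Lusztig, \emph{Affine Hecke algebras and their graded version},
J. Amer. Math. Soc. 2 (1989).

\bibitem{Pos} A.~Postnikov, \emph{Intransitive trees}, J. Combin. Theory Ser. A
79 (1997).

\bibitem{PS} A.~Postnikov and R.~P.~Stanley, \emph{Deformations of Coxeter
hyperplane arrangements}, J. Combin. Theory Ser. A 91 (2000).

\bibitem{ST} L.~Solomon and H.~Terao, \emph{A formula for the characteristic
polynomial of an arrangement}, Adv. Math. 64 (1987).

\bibitem{SY} D.~Suyama and M.~Yoshinaga, \emph{The primitive derivation and
discrete integrals}, SIGMA 17 (2021); arXiv:2009.13710.

\bibitem{Tew} V.~Tewari, \emph{Gessel polynomials, rooks, and extended Linial
arrangements}, arXiv preprint (2016).

\bibitem{Var} A.~Varchenko, \emph{Critical points of the product of powers of
linear functions and families of bases of singular vectors}, Compositio Math. 97
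(1995).

\bibitem{Zas} T.~Zaslavsky, \emph{Facing up to arrangements: face-count formulas
for partitions of space by hyperplanes}, Mem. Amer. Math. Soc. 154 (1975).
\end{thebibliography}

\end{document}
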